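\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tv}{\tilde v}

\title[Sharp Convergence to Stratified Flow]{Sharp Rate and Time Scale of Convergence to Stratified Flow for the Inviscid 3D Boussinesq System}
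\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the inviscid 3d Boussinesq system near a stably stratified rest state, in the limit where the buoyancy frequency $\sigma$ tends to infinity. For arbitrary data in $H^s(\R^3)$, $s>\frac52$, we show that the non-oscillating part of the solution converges in $L^2$ to a solution $\bar u$ of the stratified 2d Euler equations at the rate $\sigma^{-1}\sqrt{\log\sigma}$. For data that also lie in some $L^p$, $p<2$, the rate is $\sigma^{-1}$, and we compute the first order correction. Both rates are optimal. The solution exists, and the approximation holds, until the accumulated horizontal strain of $\bar u$ is of order $\log\sigma$, hence always for times of order $\log\log\sigma$. An example with an unstable vortex shows that the threshold $\log\sigma$ cannot be improved.
\end{abstract}

\maketitle

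\tableofcontents

\section{Introduction}
We consider an inviscid Boussinesq fluid in $\R^3$ near a rest state whose temperature increases linearly with height. In the normalization of \cite{Wid}, the velocity $u$ and the temperature perturbation $T$ solve
\begin{equation}\label{eq:BQ}
\begin{cases}
 \partial_t u+u\cdot\nabla u+\nabla P=\sigma T\vec e_3,\\
 \partial_t T+u\cdot\nabla T=-\sigma u_3,\\
 \div u=0,\qquad (u,T)(0)=U_0=(u_0,T_0),
\end{cases}
\end{equation}
where $\sigma>0$ is the buoyancy frequency. For large $\sigma$ the internal waves disperse quickly. They leave behind a horizontal flow $\bar u:\R^+\times\R^3\to\R^2$, which solves the 2d Euler equations at each height:
\begin{equation}\label{eq:Euler}
 \partial_t\bar u+\PP_h(\bar u\cdot\nabla_h\bar u)=0,\qquad \bar u(0)=\PP_hu_{0,h}.
\end{equation}
Here the index $h$ refers to the first two coordinates, and $\PP_h=I-\nabla_h\Delta_h^{-1}\div_h$.

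This limit was established by Widmayer \cite{Wid} for data in $H^6\cap W^{5,1}$, on any interval on which the solutions are assumed to be bounded in $H^6$ uniformly in $\sigma$. His proof gives the rate $\sigma^{-1/2}$ in $L^2$ for the non-oscillating part of the solution. Takada \cite{Tak}, using the dispersive estimate of \cite{LT}, removed both the localization and the assumed bound. For data in $H^7$ and any fixed $L$ he proved existence on $[0,L]$ for large $\sigma$, and convergence in $L^q([0,L],W^{1,\infty})$ at the rate $\sigma^{-1/q}$, $4\le q<\infty$. For related limits with rotation or viscosity see \cite{MS,JKL,Cha}, and for the stability of the rest state in two-dimensional models see \cite{EW,DMX} and the references therein.

In this article we treat the whole classical range $s>\frac52$ of local well-posedness in $H^s$. We determine the optimal rate of convergence and the time scale on which the limit is valid.

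\subsection{Stationary and Dispersive Modes}
We identify $a\in\R^2$ with $(a,0)\in\R^3$ and $(a,0,0)\in\R^4$. Let $\PP$ act on $U=(u,T)$ as the Leray projection on $u$ and as the identity on $T$. With $JU:=(T\vec e_3,-u_3)$ and the skew-adjoint operator $\cL:=\PP J\PP$, the system \eqref{eq:BQ} reads
\begin{equation}\label{eq:abs}
 \partial_tU+\PP(u\cdot\nabla U)=\sigma\cL U.
\end{equation}
As in \cite{Wid} we split its solution into a stationary and a dispersive mode,
\[
 U^\sigma=v^\sigma+D^\sigma,\qquad v^\sigma:=\PP_hu^\sigma_h,\qquad D^\sigma=(w^\sigma,T^\sigma):=\PP_dU^\sigma,
\]
where $\PP_dU:=\PP U-\PP_hu_h$. The free wave with the same data is $D^\sigma_\lin(t):=e^{\sigma t\cL}\PP_dU_0$.

\subsection{Main Theorem}
The solution of \eqref{eq:Euler} is global in $H^s$ (Lemma \ref{lem:limit}). We measure time by its accumulated \emph{horizontal} strain,
\[
 A(t):=1+t+\int_0^t\norm{\nabla_h\bar u(\tau)}_{L^\infty}\,d\tau.
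\]

\begin{thm}\label{thm:main}
Let $\frac52<s_0<s$ and $M_0>0$. There are $c,C,\kappa,\sigma_0>0$, depending only on $s_0,s,M_0$, with the following property. Let $\norm{U_0}_{H^s}\le M_0$, $\div u_0=0$ and $\sigma\ge\sigma_0$, and define $L_\sigma$ by
\[
 A(L_\sigma)=c\log\sigma.
\]
Then $L_\sigma\ge C^{-1}\log\log\sigma$, the system \eqref{eq:BQ} has a unique solution $U^\sigma\in C([0,L_\sigma],H^s)$, and for $0\le t\le L_\sigma$
\begin{gather}
 \norm{U^\sigma(t)}_{H^s}\le e^{CA(t)},\label{eq:main1}\\
 \norm{v^\sigma(t)-\bar u(t)}_{L^2}\le e^{CA(t)}\,\frac{\sqrt{\log\sigma}}{\sigma},\label{eq:main2}\\
 \norm{v^\sigma(t)-\bar u(t)}_{H^{s_0}}+\norm{D^\sigma(t)-D^\sigma_\lin(t)}_{H^{s_0}}\le\sigma^{-\kappa}.\label{eq:main3}
\end{gather}
Moreover, fix $U_0$ and $\epsilon,L>0$, and let $\sigma\to\infty$. Then $D^\sigma\to0$ in $W^{1,\infty}$ uniformly on $[\epsilon,L_\sigma]$, and both $v^\sigma-\bar u$ and $D^\sigma-D^\sigma_\lin$ tend to $0$ in $C([0,L],H^s)$.
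\end{thm}

Any amount of localization removes the logarithm from \eqref{eq:main2} and gives the next term of the expansion. Let $\omega_0:=\curl u_0$, $a^\perp:=(-a_2,a_1)$, and
\[
 \cX:=\nabla_h\Delta_h^{-1}\partial_3,\qquad \cM y:=\PP_h(\bar u\cdot\nabla_hy+y\cdot\nabla_h\bar u).
\]

\begin{thm}\label{thm:corr}
In Theorem \ref{thm:main} assume also that $U_0\in L^p$ for some $1\le p<2$. Then $\cX T_0\in L^\infty$. Let $u^{(1)}\in C(\R^+,L^2)$ solve the linearized equation
\begin{equation}\label{eq:corr}
 \partial_tu^{(1)}+\cM u^{(1)}=0,\qquad u^{(1)}(0)=\PP_h\big[(\omega_{0,3}\,\cX T_0+T_0\,\omega_{0,h})^\perp\big].
\end{equation}
Then, with $C$ and $\kappa$ depending also on $p$ and $\norm{U_0}_{L^p}$, for $0\le t\le L_\sigma$ we have
\[
 \norm{v^\sigma(t)-\bar u(t)-\sigma^{-1}u^{(1)}(t)}_{L^2}\le e^{CA(t)}\,\sigma^{-1}(1+\sigma t)^{-\kappa}.
\]
In particular $\norm{v^\sigma(t)-\bar u(t)}_{L^2}\le e^{CA(t)}\sigma^{-1}$.
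\end{thm}

The two rates and the threshold $A(t)\sim\log\sigma$ are optimal.

\begin{thm}\label{thm:sharp}
Let $s>\frac52$ and $1\le p<2$.
\begin{enumerate}
\item For an open and dense set of divergence free data in $H^s\cap L^p$, the limit of $\sigma\norm{v^\sigma(t)-\bar u(t)}_{L^2}$ as $\sigma\to\infty$ is positive for every $t>0$.
\item There are $t_0,c>0$ and data $U_0^\sigma$, bounded in every $H^k$ and all with the same $\bar u$, such that $\norm{v^\sigma(t_0)-\bar u(t_0)}_{L^2}\ge c\,\sigma^{-1}\sqrt{\log\sigma}$ for large $\sigma$. For each $\beta<\frac12$ there is a single datum in $\bigcap_kH^k$ such that $\norm{v^\sigma(t_0)-\bar u(t_0)}_{L^2}\ge\sigma^{-1}(\log\sigma)^\beta$ for large $\sigma$.
\item There are $C_*,\delta>0$ and a datum $U_0\in C_c^\infty$, for which $\bar u$ is independent of time, with the following property. For every large $\sigma$ there is a time $t\le C_*\log\sigma$ within the lifespan of $U^\sigma$ at which
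\[
 \norm{\nabla_h(v^\sigma-\bar u)(t)}_{L^\infty}\ge\delta\qquad\text{or}\qquad\norm{U^\sigma(t)}_{H^s}\ge\sigma^\delta.
\]
\end{enumerate}
\end{thm}

We comment on these statements before describing the proofs.

\subsubsection*{Rate of Convergence}
Under the hypotheses of \cite{Wid} the true rate for $v^\sigma$ is thus $\sigma^{-1}$. It is set by the distance over which the waves displace the fluid, which is much smaller than their amplitude. The logarithm in \eqref{eq:main2} is due to waves with nearly vertical frequency vectors, which oscillate slowly. Theorem \ref{thm:main} also gives the estimate of \cite{Tak} for all $s>\frac72$, see Remark \ref{rem:Tak}.

\subsubsection*{Initial Data of the Corrector}
At leading order the waves do not affect the horizontal flow. At order $\sigma^{-1}$ they do, but only through the initial layer, since \eqref{eq:corr} has no source term. The vorticity of $u^{(1)}(0)$ is $\omega_0\cdot\nabla T_0+(\cX T_0,-T_0)\cdot\nabla\omega_{0,3}$. The first term is the quadratic part of the potential vorticity. The second comes from the displacement that flattens the surfaces of constant temperature.

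\subsubsection*{Time Scale}
If $\nabla_h\bar u$ stays bounded, then $L_\sigma\sim\log\sigma$. Theorem \ref{thm:sharp}(3), applied with $s_0$ in place of $s$, shows that \eqref{eq:main3} can fail at a constant multiple of this time. This concerns the approximation, and we make no claim of blow-up. The general bound $\log\log\sigma$ comes from the double exponential estimate for the 2d Euler equations. We do not know whether the approximation fails that early for some datum. The vertical shear $\partial_3\bar u$ does not enter $A$. Our bound for it is $e^{CA}$, so the standard energy estimate would only reach times of order $\log\log\log\sigma$.

\subsubsection*{Scaling}
If $U$ solves \eqref{eq:BQ}, then $\sigma^{-1}U(t/\sigma,x)$ solves it with $\sigma=1$. Hence for $\sigma=1$ all data of small size $\epsilon$ in $H^s$ have lifespan at least $c\,\epsilon^{-1}\log\log\epsilon^{-1}$.

\subsubsection*{Outline of the Proofs}
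In Section \ref{sec:energy} we prove an $H^s$ estimate that depends only polynomially on the vertical shear. It combines Ertel's potential vorticity \cite{Ert} with a modified energy modeled on the wave action \cite{BG}. Half-derivative weights and a cross term of this kind were used near stratified Couette flow in \cite{BCD}. Section \ref{sec:disp} treats the waves, using Strichartz estimates as in \cite{Tak}, and bounds the displacement they cause.

In Section \ref{sec:reform} an explicit change of unknown removes the waves from the equation for $v^\sigma$. The idea of improving the rate for a slow mode by integrating the fast mode in time appears in Cheng's work on the incompressible limit \cite{Che}; for the physical background see \cite{Buh}. Theorems \ref{thm:main} and \ref{thm:corr} follow in Section \ref{sec:limit}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Its last part uses Vishik's unstable vortex \cite{Vis} and a classical passage from linear to nonlinear instability (compare \cite{FSV}).

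\subsection{Notation}
We drop the index $\sigma$, and write $\omega=\curl u$, $\curl_ha=\partial_1a_2-\partial_2a_1$ and $\tv:=v-\bar u$. A norm without index is that of $L^2$. Fourier multipliers are denoted by their symbols. We fix a radial $\phi\in C_c^\infty(\{\abs\xi<2\})$ with $0\le\phi\le1$ and $\phi=1$ on the unit ball.

The constants $C\ge1$ and $0<\kappa\le\frac12$ may change from line to line. They depend only on $s_0,s,M_0$, and on $p$ and $\norm{U_0}_{L^p}$ where $U_0\in L^p$ is assumed. Constant factors are absorbed into expressions such as $e^{CA}$, or $M^C$ with $M\ge2$.

\section{Energy Estimates}\label{sec:energy}
We use the Kato--Ponce inequality \cite{KP} in the following form \cite[Section 3.6]{Tay}. If $\abs{\partial^\alpha m(\xi)}\le c_\alpha\ip\xi^{s-\abs\alpha}$ for all $\alpha$, then
\begin{equation}\label{eq:KP}
 \norm{[m,f]g}\le C_m\big(\norm f_{W^{1,\infty}}\norm g_{H^{s-1}}+\norm f_{H^s}\norm g_{L^\infty}\big).
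\end{equation}
Since the commutator is linear in $m$, the uniform boundedness principle lets us take $C_m\le C\max_{\abs\alpha\le C}c_\alpha$. For $m=\ip\xi^s$ one may replace $\norm f_{W^{1,\infty}}$ by $\norm{\nabla f}_{L^\infty}$.

The operator $\cL$ is skew-adjoint, $\PP$ and $\PP_h$ are orthogonal projections, and all three commute with derivatives. So the classical energy method \cite{KP,MB} applies to both \eqref{eq:abs} and \eqref{eq:Euler}. It gives unique local solutions, continuous in $H^s$, which extend as long as their $H^s$ norm is bounded. They satisfy
\begin{equation}\label{eq:std}
 \norm{U(t)}=\norm{U_0},\qquad \norm{U(t)}_{H^s}\le\norm{U_0}_{H^s}\exp\Big(C\int_0^t\norm{\nabla U}_{L^\infty}\,d\tau\Big),
\end{equation}
and likewise for $\bar u$.

\subsection{The Limiting System}
\begin{lemma}\label{lem:limit}
The solution of \eqref{eq:Euler} is global, with $A(t)\le e^{Ct}$ and $\norm{\bar u(t)}_{H^s}\le e^{CA(t)}$.
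\end{lemma}

\begin{proof}
Fix $2<\ell<\infty$ with $H^{s-5/2}(\R^2)\subset L^\ell(\R^2)$, and let $\bar\omega=\curl_h\bar u$. We write $L^\ell_h$ for norms on a horizontal plane. By the trace theorem, the norms $\norm{(\bar u,\partial_3\bar u)}_{L^2_h}$, $\norm{\bar\omega}_{L^\infty_h}$ and $\norm{\nabla\bar\omega}_{L^\ell_h}$ are at most $C$ at $t=0$, uniformly in $x_3$. On each plane the energy is conserved and $\bar\omega$ is transported, so $\norm{\nabla_h\bar\omega(t)}_{L^\ell_h}\le Ce^{A(t)}$. The logarithmic inequality
\[
 \norm{\nabla_h\bar u}_{L^\infty_h}\le C\big(1+\norm{\bar u}_{L^2_h}+\norm{\bar\omega}_{L^\infty_h}\log(2+\norm{\nabla_h\bar\omega}_{L^\ell_h})\big)
\]
then gives $A'\le CA$, that is $A(t)\le e^{Ct}$.

Let $\bar u^1,\bar u^2$ be the restrictions of $\bar u$ to two heights $x_3^1\ne x_3^2$. Put $\beta=(\bar u^1-\bar u^2)/(x_3^1-x_3^2)$ and $\zeta=\curl_h\beta$. Then
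\[
 \partial_t\beta+\PP_h(\bar u^1\cdot\nabla_h\beta+\beta\cdot\nabla_h\bar u^2)=0,\qquad \partial_t\zeta+\bar u^1\cdot\nabla_h\zeta=-\beta\cdot\nabla_h\bar\omega^2.
\]
With $X=\sup_{[0,t]}\norm\beta_{L^\infty_h}$ we obtain $\norm\beta_{L^2_h}\le Ce^{A(t)}$ and $\norm\zeta_{L^\ell_h}\le e^{CA(t)}(1+X)$ on $[0,t]$. Now $\norm\beta_{L^\infty_h}\le C\norm\beta_{L^2_h}^\vartheta\norm\zeta_{L^\ell_h}^{1-\vartheta}$ with $\vartheta=\frac{\ell-2}{2\ell-2}>0$. Hence $X\le e^{CA(t)}(1+X)^{1-\vartheta}$, and therefore
\[
 \sup_{[0,t]}\norm{\partial_3\bar u}_{L^\infty}\le\lambda:=e^{CA(t)}.
\]
The function $\bar u(\tau,x_h,x_3/\lambda)$ solves the same equation, and its full gradient is bounded by $A'(\tau)$ for $\tau\le t$. We apply \eqref{eq:std} to it and undo the dilation, which costs a factor $\lambda^C$. This gives the $H^s$ bound, and with it global existence.
\end{proof}

\subsection{Polynomial Dependence on the Vertical Shear}
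\begin{prop}\label{prop:energy}
There is $N=N(s,M_0)\ge1$ with the following property. Let $U\in C([0,L],H^s)$ solve \eqref{eq:BQ}, and suppose that
\[
 e^{A(L)}+\sup_{[0,L]}\norm{\bar u}_{H^s}\le K\le M,\qquad\sup_{[0,L]}\norm U_{H^s}\le M.
\]
If $\sigma\ge M^N$ and $\int_0^L\norm{U-\bar u}_{W^{1,\infty}}\,dt\le K^{-N}$, then $\sup_{[0,L]}\norm U_{H^s}\le K^N$.
\end{prop}

\begin{proof}
Let $R=K^{N_1}$. We will choose first $N_1\ge1$ and then $N$; the constants $C$ depend on neither. In particular we may assume $\sigma\ge R^CM^2$.

\emph{Step 1: Subtracting a smooth background.} Let $a=\phi(\xi/R)\bar u$ and $b=\partial_3a$. Then $\cL a=0$ and
\[
 \norm{\nabla_ha}_{L^\infty}\le CA',\qquad\norm b_{L^\infty}\le CK,\qquad\norm{\bar u-a}_{W^{1,\infty}}\le CKR^{\frac52-s}.
\]
Since $\norm{\partial_t\bar u}\le CK^2$, the functions $\ip\xi^k\hat a$ and $\ip\xi^k\partial_t\hat a$ are bounded by $R^{C_k}$ in $L^1\cap L^2$, for each $k$. The difference $G=(g,T):=U-a$ solves
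\begin{equation}\label{eq:G}
 \partial_tG+\PP(u\cdot\nabla G+g\cdot\nabla a)=\sigma\cL G-\partial_ta-\PP(a\cdot\nabla a).
\end{equation}
As $\norm G\le C$, interpolation gives, for each $C$ and a suitable $C'$,
\begin{equation}\label{eq:lot}
 R^C\norm G_{H^{s-1}}\le\norm G_{H^s}+R^{C'}.
\end{equation}
We set $\mu:=\norm G_{W^{1,\infty}}+M^2/\sigma$ and $\Gamma:=A'+K^C\mu$, with $C$ large.

\emph{Step 2: The weights.} Define
\[
 n=(1+K^2\abs{\xi_h}^2+\xi_3^2)^{1/2},\qquad m_1=\ip\xi^{1/2}n^{s-1/2},\qquad m_2=n^{s-1},\qquad B_k=\frac{\xi_k\xi_3}{\abs\xi^2}.
\]
We have $\ip\xi\le n\le K\ip\xi$. The symbols $m_1,m_2$ have orders $s_1=s$ and $s_2=s-1$, and each of their seminorms is bounded by a power of $K$. For $j,k\in\{1,2\}$ we have $K^2\abs{\xi_j\xi_k}\le n^2$ and $K\abs{\xi_k\xi_3}\le n^2$. Hence, uniformly in $K$,
\begin{equation}\label{eq:symb}
\begin{gathered}
 \abs{\xi_k\partial_{\xi_j}m_i}\le Cm_i,\qquad\abs{\xi_k\partial_{\xi_3}m_2}\le CK^{-1}m_2,\\
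 \abs{\xi_k\partial_{\xi_3}m_1-\tfrac12B_km_1}\le C(K^{-1}+\ip\xi^{-2})m_1.
\end{gathered}
\end{equation}
By Taylor's formula, $\abs{m_i(\xi+\eta)-m_i(\xi)-\eta\cdot\nabla m_i(\xi)}\le K^C\ip\eta^C\ip\xi^{s_i-2}$. Young's inequality in Fourier space therefore gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
 \Big\lVert[m_i,a\cdot\nabla]f-\sum_{j\le3,\,k\le2}\partial_ja_k\,(\xi_k\partial_{\xi_j}m_i)f\Big\rVert\le R^C\norm f_{H^{s_i-1}},\\
 \norm{m_1(g\cdot\nabla a)-(m_1g)\cdot\nabla a}\le R^C\norm g_{H^{s-1}}.
\end{gathered}
\end{equation}

Let $Z=(z,\theta):=m_1G$, so that $\div z=0$ and $\norm G_{H^s}\le\norm Z\le K^s\norm G_{H^s}$. By \eqref{eq:KP}, $\norm{[m_1,g\cdot\nabla]G}\le K^C\mu\norm Z$. We apply $m_1$ to \eqref{eq:G}, write $u=a+g$ in the commutator, and use \eqref{eq:lot}--\eqref{eq:taylor}. This yields
\begin{equation}\label{eq:Z}
 \partial_tZ+\PP\Big(u\cdot\nabla Z+\frac12\sum_{k\le2}b_kB_kZ+z_3b\Big)=\sigma\cL Z+E_1,\qquad\norm{E_1}\le C\Gamma\norm Z+R^C.
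\end{equation}
The two terms containing $b$ have size $K\norm Z$, so we must keep them out of Gr\"onwall's inequality.

\emph{Step 3: Potential vorticity.} The vorticity solves
\begin{equation}\label{eq:vort}
 (\partial_t+u\cdot\nabla)\omega=\omega\cdot\nabla u+\sigma(\partial_2T,-\partial_1T,0),
\end{equation}
and $T+\sigma x_3$ is transported by $u$. Hence so is $\omega_3+\sigma^{-1}\omega\cdot\nabla T$. The function $q:=\curl_hg_h+\sigma^{-1}\omega\cdot\nabla T$ therefore solves
\[
 (\partial_t+u\cdot\nabla)q=-(\partial_t+u\cdot\nabla)\curl_ha,
\]
and the right side is bounded in $H^{s-1}$ by $R^C(1+\norm G_{H^{s-1}})$. Since $H^{s-1}$ is an algebra, $\norm{q-\curl_hg_h}_{H^{s-1}}\le CM^2/\sigma\le C$. In particular $\norm q_{L^\infty}\le C\mu$ and $\norm q_{H^{s-2}}\le C+\norm G_{H^{s-1}}$. Because $\div g=0$, we have $[m_2,g\cdot\nabla]q=\sum_j[m_2\partial_j,g_j]q$, and \eqref{eq:KP} bounds this by $K^C\mu(\norm q_{H^{s-1}}+\norm Z)$. Using \eqref{eq:lot}--\eqref{eq:taylor} again, we find for $Q:=K^{s+1}m_2q$ that
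\begin{equation}\label{eq:Q}
 \norm{(\partial_t+u\cdot\nabla)Q}\le C\Gamma(\norm Q+\norm Z)+R^C.
\end{equation}
The normalization of $Q$ is chosen so that
\begin{equation}\label{eq:curlz}
 K\norm{\curl_hz_h}_{H^{-1}}\le K^{s+1}\norm{\curl_hg_h}_{H^{s-1}}\le\norm Q+R^C.
\end{equation}

\emph{Step 4: The modified energy.} Let
\[
 \cE:=\norm Z^2+\norm Q^2-\frac1\sigma\int\theta\,b\cdot z_h\,dx.
\]
It is comparable to $\norm Z^2+\norm Q^2$. Since $\div(u\cdot\nabla z)=\div(z\cdot\nabla u)$, we have $\norm{(I-\PP)(u\cdot\nabla Z)}\le CM\norm Z$. So \eqref{eq:Z} implies
\[
 (\partial_t+u\cdot\nabla)Z=\sigma\cL Z+E_2,\qquad\norm{E_2}\le\norm{E_1}+CM\norm Z.
\]
Thus $Z$ and $Q$ solve transport equations with a Lipschitz velocity and right sides in $L^2$, and Friedrichs' commutator lemma justifies the following computations. By \eqref{eq:Z},
\[
 \partial_t\norm Z^2=-\sum_{k\le2}\int b_k(z\cdot B_kz+\theta B_k\theta)-2\int z_3\,b\cdot z_h+2\ip{E_1,Z}.
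\]
The first two components of $\cL Z$ are $-B_k\theta$, and the last one is $-z_3$. Also $\norm{(\partial_t+u\cdot\nabla)b}_{L^\infty}\le R^CM\le\sigma$. Hence
\[
 -\frac1\sigma\partial_t\int\theta\,b\cdot z_h=\int z_3\,b\cdot z_h+\sum_{k\le2}\int b_k\theta B_k\theta+O\big(\norm Z^2+\norm{E_1}\norm Z\big).
\]
We add these identities and use \eqref{eq:Q} to obtain
\[
 \partial_t\cE\le\abs S+C\Gamma\cE+R^C,\qquad S:=\sum_{k\le2}\int b_k\,z\cdot(B_kz+z_k\vec e_3)\,dx.
\]

The remaining term $S$ is controlled by the potential vorticity. Indeed, for divergence free $z$ and $k\in\{1,2\}$,
\begin{equation}\label{eq:identity}
 B_kz+z_k\vec e_3=\nabla\Delta^{-1}\partial_3z_k+\Delta^{-1}\curl\big((\curl_hz_h)\,\vec e_k\big).
\end{equation}
With $\nu=\xi/\abs\xi$ this reads $\nu_k\nu_3\hat z+\hat z_k\vec e_3=\nu_3\hat z_k\nu+(\nu_1\hat z_2-\nu_2\hat z_1)\,\nu\times\vec e_k$. The horizontal components agree identically, and the third ones agree because $\nu\cdot\hat z=0$ and $\abs\nu=1$.

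In the factor $B_kz+z_k\vec e_3$ of $S$ we split $z$ at frequency $\abs\xi=1$. The low frequencies contribute at most $CK\norm z\norm z_{H^{-1}}$. For the high frequencies we use \eqref{eq:identity} and integrate the gradient by parts, where it falls on $b_k$. By \eqref{eq:curlz} and \eqref{eq:lot},
\[
 \abs S\le C\norm z\big(K\norm{\curl_hz_h}_{H^{-1}}+R^C\norm z_{H^{-1}}\big)\le C\cE+R^C.
\]
Thus $\partial_t\cE\le C\Gamma\cE+R^C$.

\emph{Step 5: Choice of the parameters.} Since $L\le K$,
\[
 \int_0^L\Gamma\,dt\le A(L)+K^C\big(R^{\frac52-s}+K^{-N}+M^{2-N}\big).
\]
We fix $N_1$ so that $K^CR^{\frac52-s}\le1$. For large $N$ the integral is then at most $A(L)+3$. As $\cE(0)\le K^C$ and $e^{A(L)}\le K$, Gr\"onwall's inequality gives $\cE\le R^C$ on $[0,L]$. Hence $\norm U_{H^s}\le K^{CN_1}$, and it remains to take $N\ge CN_1$.
\end{proof}

\section{Dispersive Effects}\label{sec:disp}
In this section and the next we assume that $\sigma\ge2$, that $U\in C([0,L],H^s)$ solves \eqref{eq:BQ}, and that
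\begin{equation}\label{eq:standing}
 \max\Big\{2,\ L,\ \sup_{[0,L]}\norm U_{H^s},\ \sup_{[0,L]}\norm{\bar u}_{H^s}\Big\}\le M.
\end{equation}
All estimates for $U$ hold on $[0,L]$. There we have $\sigma^{-\kappa}\le M(1+\sigma t)^{-\kappa}$.

Let $\Lambda=\abs{\xi_h}/\abs\xi$. A direct computation gives $\cL^2=-\Lambda^2\PP_d$. So $\PP_\pm:=\frac12(\PP_d\mp i\Lambda^{-1}\cL)$ are orthogonal projections, and $e^{t\cL}\PP_d=\sum_\pm e^{\pm it\Lambda}\PP_\pm$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 D(t)=D_\lin(t)-\int_0^te^{\sigma(t-\tau)\cL}\PP_d\div(u\otimes U)(\tau)\,d\tau.
\end{equation}

\subsection{Dispersive Decay}
For the homogeneous Littlewood--Paley projections $\dot\Delta_j$ one has \cite{Wid,LT}
\begin{equation}\label{eq:disp}
 \norm{e^{it\Lambda}\dot\Delta_jf}_{L^\infty}\le C2^{3j}(1+\abs t)^{-1/2}\norm f_{L^1},\qquad t\in\R.
\end{equation}
The $TT^*$ argument and summation over $j$ give the Strichartz estimate
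\begin{equation}\label{eq:strich}
 \norm{e^{\pm i\sigma t\Lambda}f}_{L^4(\R,L^\infty)}\le C_k\sigma^{-1/4}\norm f_{H^k},\qquad k>\tfrac32.
\end{equation}
The symbols $\PP_\pm$ and $\cX$ are singular on the axis $\xi_h=0$. We handle this with a weight.

\begin{lemma}\label{lem:weight}
Let $1\le p<2$. If $\gamma>0$ is small enough, then $\cW:=\ip\xi^{1+2\gamma}\abs{\xi_h}^{-1-\gamma}$ satisfies
\[
 \int\cW\ip\xi\abs{\hat f}\,d\xi\le C(\norm f_{H^s}+\norm f_{L^p}),\qquad\int\cW\ip\xi\abs{\widehat{fg}}\,d\xi\le C\norm f_{H^s}\norm g_{H^s}.
\]
\end{lemma}

\begin{proof}
Let $0<\vartheta<1$ and $\frac1\ell=\frac{1-\vartheta}2+\frac\vartheta p$, so that $\ell<2$. By the H\"older and Hausdorff--Young inequalities, $\norm{\ip\xi^{(1-\vartheta)s}\hat f}_{L^{\ell'}}\le C\norm f_{H^s}^{1-\vartheta}\norm f_{L^p}^\vartheta$. The function $\cW\ip\xi^{1-(1-\vartheta)s}$ lies in $L^\ell$ if $(1+\gamma)\ell<2$ and $(1-\vartheta)s>1+\gamma+3/\ell$. Since $s>\frac52$, both conditions hold when first $\vartheta$ and then $\gamma$ is chosen small. This proves the first bound. The second follows because $fg\in H^s\cap L^1$.
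\end{proof}

When no localization of $U_0$ is assumed we use the lemma with $p=1$. For $0<\rho\le1$ let $\varphi_\rho(\xi):=\phi(\rho\xi)(1-\phi(\xi_h/\rho))$. Then
\begin{equation}\label{eq:cutoff}
 \max\{1,\abs\cX\}\le\Lambda^{-1}\le\cW,\qquad(1-\varphi_\rho)\Lambda^{-1}\le C\rho^\gamma\cW.
\end{equation}
The symbols $\varphi_\rho\cX$ and $\varphi_\rho\PP_\pm$ are smooth and compactly supported, and their kernels have $L^1$ norm at most $C\rho^{-C}$.

\begin{prop}\label{prop:waves}
We have $\norm{e^{t\cL}\PP_dU_0}_{W^{1,\infty}}\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:D}
 \norm{D(t)-D_\lin(t)}_{H^{s_0}}\le M^C\sigma^{-\kappa}.
\end{equation}
If $U_0\in L^p$ with $1\le p<2$, then also $\norm{D(t)}_{W^{1,\infty}}\le M^C(1+\sigma t)^{-\kappa}$.
\end{prop}

\begin{proof}
Suppose first that $U_0\in L^p$, and split $1=\varphi_\rho+(1-\varphi_\rho)$. For the first part we interpolate \eqref{eq:disp} with the $L^2$ bound and use Bernstein's inequality. For the second we use \eqref{eq:cutoff} and Lemma \ref{lem:weight}. We obtain
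\[
 \norm{e^{t\cL}\PP_dU_0}_{W^{1,\infty}}\le C\rho^{-C}(1+t)^{\frac12-\frac1p}+C\rho^\gamma\le C(1+t)^{-\kappa},
\]
upon choosing for $\rho$ a small negative power of $1+t$. This did not use $\div u_0=0$, so the first claim follows from the density of $H^s\cap L^1$ in $H^s$.

By \eqref{eq:duhamel} and the dual of \eqref{eq:strich} with $k=2$,
\[
 \norm{D(t)-D_\lin(t)}_{H^{-3}}\le C\sigma^{-1/4}\norm{u\otimes U}_{L^{4/3}([0,L],L^1)}\le CM\sigma^{-1/4}.
\]
Interpolation with the $H^s$ bound gives \eqref{eq:D}. The last claim follows from \eqref{eq:D} and the linear decay.
\end{proof}

\subsection{Horizontal Displacement}
Incompressibility gives $w_h=-\cX u_3$. We set
\[
 \chi_0(t):=\int_0^tw_h\,d\tau,\qquad\Theta(t):=T_0-\sigma\int_0^tu_3\,d\tau=T(t)+\int_0^t\div(uT)\,d\tau,
\]
so that $\chi_0=\sigma^{-1}\cX(\Theta-T_0)$. If $U_0\in L^p$ with $p<2$, then $\cX T_0\in L^\infty$ by Lemma \ref{lem:weight}. In that case a second primitive of $w_h$ in time is
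\[
 \chi_1:=\chi_0+\sigma^{-1}\cX T_0=\sigma^{-1}\cX\Theta.
\]
For $i\in\{0,1\}$ let
\[
 \varepsilon_i(t):=\norm{\chi_i(t)}_{L^\infty}+\norm{\div_h\chi_i(t)}_{L^3}+\sigma^{-1}\norm{T(t)}_{W^{1,\infty}}.
\]
We also denote by $\chi_\lin(t)$ the first two components of $\int_0^tD_\lin\,d\tau$.

\begin{prop}\label{prop:displ}
We have
\begin{equation}\label{eq:eps0}
 \norm{\chi_0-\chi_\lin}_{L^\infty}\le\frac{M^C}\sigma,\qquad\varepsilon_0\le\norm{\chi_\lin}_{L^\infty}+\frac{M^C}\sigma\le M^C\frac{\sqrt{\log\sigma}}\sigma.
\end{equation}
If $U_0\in L^p$ with $1\le p<2$, then
\begin{equation}\label{eq:eps1}
 \varepsilon_1(t)\le M^C\sigma^{-1}(1+\sigma t)^{-\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Let $H(\xi):=\abs\xi\int_0^L\abs{\widehat{u\otimes U}(\tau,\xi)}\,d\tau$. By Lemma \ref{lem:weight}, $\int\cW H\,d\xi\le M^C$. The symbol of $\int_0^te^{\sigma\tau\cL}\PP_d\,d\tau$ is bounded by $\min\{t,2/(\sigma\Lambda)\}$. Integrating \eqref{eq:duhamel} in time, we thus find
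\[
 \abs{\hat\chi_0-\hat\chi_\lin}\le\frac{2H}{\sigma\Lambda},\qquad\abs{\hat\chi_\lin}\le M\min\Big\{1,\frac1{\sigma\Lambda}\Big\}\abs{\hat U_0}.
\]
The first function has integral at most $M^C/\sigma$. For the second we use the Cauchy--Schwarz inequality and, in spherical coordinates,
\[
 \int\min\Big\{1,\frac1{\sigma\Lambda}\Big\}^2\frac{d\xi}{\ip\xi^{2s}}\le C\int_0^\pi\min\Big\{1,\frac1{\sigma\sin\alpha}\Big\}^2\sin\alpha\,d\alpha\le C\frac{\log\sigma}{\sigma^2}.
\]
Moreover $\div_h\chi_0=\sigma^{-1}\partial_3(\Theta-T_0)$, $\norm\Theta_{H^{s-1}}\le M^C$ and $H^{s-2}\subset L^3$. This proves \eqref{eq:eps0}.

Now let $U_0\in L^p$. Since $\div(uT)=u\cdot\nabla T$, Proposition \ref{prop:waves} gives
\[
 \norm{T(t)}_{W^{1,\infty}}+\norm{\Theta(t)}_{L^\infty}\le M^C(1+\sigma t)^{-\kappa}.
\]
The Gagliardo--Nirenberg inequality $\norm{\nabla\Theta}_{L^3}\le C\norm\Theta_{L^\infty}^{1/3}\norm\Theta_{H^{s-1}}^{2/3}$ then bounds $\div_h\chi_1=\sigma^{-1}\partial_3\Theta$. Finally $\abs{\hat\Theta}\le\abs{\hat U_0}+2H$ by \eqref{eq:duhamel}, so $\int\cW\abs{\hat\Theta}\,d\xi\le M^C$. Splitting with $\varphi_\rho$ and using \eqref{eq:cutoff}, we get
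\[
 \norm{\cX\Theta(t)}_{L^\infty}\le M^C\big(\rho^{-C}(1+\sigma t)^{-\kappa}+\rho^\gamma\big).
\]
We conclude by choosing for $\rho$ a small negative power of $1+\sigma t$.
\end{proof}

\section{A Reformulation of the Equation for the Stationary Mode}\label{sec:reform}
Up to small errors, the terms by which the waves force $v$ are time derivatives. We absorb them into the unknown.

\begin{prop}\label{prop:nf}
Let $i=0$, or let $i=1$ and $U_0\in L^p$ with $1\le p<2$. Define
\begin{equation}\label{eq:r}
 r:=\PP_h\big[(\omega_3\chi_i+\sigma^{-1}T\omega_h)^\perp\big],\qquad y:=\tv+r.
\end{equation}
Then
\begin{equation}\label{eq:y}
 \partial_ty+\cM y+\PP_h(\tv\cdot\nabla_h\tv)=f,\qquad\text{with}\quad\norm{r(t)}+\norm{f(t)}\le M^C\varepsilon_i(t).
\end{equation}
\end{prop}

\begin{proof}
We have $u\cdot\nabla u=\omega\times u+\frac12\nabla\abs u^2$, $(\omega\times u)_h=\omega_3u_h^\perp-u_3\omega_h^\perp$ and $\omega_3=\curl_hv$. Applying $\PP_h$ to the horizontal part of \eqref{eq:BQ} therefore gives
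\[
 \partial_tv+\PP_h(v\cdot\nabla_hv)+\PP_h(\omega_3w_h^\perp-u_3\omega_h^\perp)=0.
\]
Here $\omega_3w_h^\perp=\partial_t(\omega_3\chi_i^\perp)-\chi_i^\perp\partial_t\omega_3$. By \eqref{eq:vort} and the equation for $T$,
\[
 (\partial_t+u\cdot\nabla)(T\omega_h^\perp)=-\sigma u_3\omega_h^\perp+\tfrac\sigma2\nabla_hT^2+T\,\omega\cdot\nabla u_h^\perp,
\]
and $\PP_h$ annihilates the gradient. Hence
\[
 \partial_t(v+r)+\PP_h(v\cdot\nabla_hv)=F:=\PP_h\Big[\chi_i^\perp\partial_t\omega_3+\frac1\sigma\big(T\,\omega\cdot\nabla u_h^\perp-u\cdot\nabla(T\omega_h^\perp)\big)\Big].
\]
Subtracting \eqref{eq:Euler} gives the equation in \eqref{eq:y}, with $f=F+\cM r$.

The third component of \eqref{eq:vort} does not contain $\sigma$, so $\norm{\partial_t\omega_3}\le CM^2$. As $\omega$ is bounded by $CM$ in $H^1\cap L^\infty$, it follows that $\norm r+\norm F\le M^C\varepsilon_i$. To bound $\cM r$ we also need
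\begin{align*}
 \norm{\nabla_hr}=\norm{\curl_hr}&=\norm{\div_h(\omega_3\chi_i+\sigma^{-1}T\omega_h)}\\
 &\le C\varepsilon_i\big(\norm\omega_{H^1}+\norm{\omega_3}_{L^6}\big)\le CM\varepsilon_i.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:L2}
In the setting of Proposition \ref{prop:nf},
\begin{equation}\label{eq:yL2}
 \norm{y(t)}^2\le e^{2A(t)}\Big(\norm{r(0)}^2+M^C\int_0^t\varepsilon_i^2\,d\tau\Big).
\end{equation}
In particular $\norm{\tv(t)}\le e^{A(t)}M^C\sigma^{-1}\sqrt{\log\sigma}$.
\end{cor}

\begin{proof}
We test \eqref{eq:y} with $y$. We have $\abs{\ip{\cM y,y}}\le\norm{\nabla_h\bar u}_{L^\infty}\norm y^2$, and
\[
 \abs{\ip{\tv\cdot\nabla_h\tv,y}}=\abs{\ip{\tv\cdot\nabla_h\tv,r}}\le CM(\norm y+\norm r)\norm r.
\]
Thus $\partial_t\norm y^2\le2A'\norm y^2+M^C\varepsilon_i^2$, and $y(0)=r(0)$. This proves \eqref{eq:yL2}. For the last claim take $i=0$ and use \eqref{eq:eps0}.
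\end{proof}

\section{Limit of Strong Dispersion}\label{sec:limit}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence and rates.} Let $L>0$. By Lemma \ref{lem:limit} there is $C_0=C_0(s,M_0)$ such that
\[
 K:=e^{C_0A(L)}\ge M_0+e^{A(L)}+\sup_{[0,L]}\norm{\bar u}_{H^s}.
\]
Put $M=2K^N$, with $N$ from Proposition \ref{prop:energy}. Suppose that the solution exists on $[0,L']$ for some $L'\le L$, and that $\norm U_{H^s}\le M$ there. Then \eqref{eq:standing} holds on this interval. By Corollary \ref{cor:L2}, interpolation and \eqref{eq:D},
\begin{equation}\label{eq:boot}
 \norm\tv\le M^C\sigma^{-1}\sqrt{\log\sigma},\qquad\norm\tv_{H^{s_0}}+\norm{D-D_\lin}_{H^{s_0}}\le M^C\sigma^{-\kappa}.
\end{equation}
Applying \eqref{eq:strich} to $D_\lin$ and $\nabla D_\lin$, we deduce that
\[
 \int_0^{L'}\norm{U-\bar u}_{W^{1,\infty}}\,dt\le M^C\sigma^{-\kappa}.
\]
If $A(L)\le c\log\sigma$ with $c$ small enough, then this is at most $K^{-N}$, and $\sigma\ge M^N$. Proposition \ref{prop:energy} now improves the assumed bound to $\norm U_{H^s}\le M/2$. By continuity the solution exists on $[0,L]$ and satisfies these bounds there.

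This holds for every $L\le L_\sigma$, and $M\le e^{CA(L)}$. Taking $L=t$ gives \eqref{eq:main1} and \eqref{eq:main2}. After decreasing $c$ and halving $\kappa$, \eqref{eq:boot} also gives \eqref{eq:main3}. The lower bound on $L_\sigma$ follows from $c\log\sigma=A(L_\sigma)\le e^{CL_\sigma}$. The decay of $D$ on $[\epsilon,L_\sigma]$ follows from \eqref{eq:main3} and the first claim of Proposition \ref{prop:waves}.

\emph{Convergence in $H^s$.} We use the Bona--Smith argument \cite{BS}. Fix $L$, on which the constants may now depend. Let $U_j$ be the solution with data $\phi(\xi/j)U_0$. For $\sigma$ large, independently of $j$, the solutions $U$ and $U_j$ are bounded in $H^s$ on $[0,L]$. Hence $\norm{U_j}_{H^{s+1}}\le Cj$ by \eqref{eq:std} with $s+1$ in place of $s$. The $L^2$ estimate for the difference gives $\norm{U-U_j}\le Cj^{-s}$, so $\norm{U-U_j}_{L^\infty}\le Cj^{3/2-s}$. By \eqref{eq:KP} and the product rule in $H^s$,
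\[
 \partial_t\norm{U-U_j}_{H^s}\le C\norm{U-U_j}_{H^s}+C\norm{U-U_j}_{L^\infty}\norm{U_j}_{H^{s+1}},
\]
and the last term is at most $Cj^{5/2-s}$. So $U_j\to U$ in $C([0,L],H^s)$, uniformly in $\sigma$. The same holds for the corresponding limiting flows and free waves. It therefore suffices to treat a fixed $j$. There the claim follows by interpolating \eqref{eq:main3} with the $H^{s+1}$ bounds.
\end{proof}

\begin{remark}\label{rem:Tak}
Let $s>\frac72$ and fix $L$. Then $u\cdot\nabla U$ is bounded in $H^{s-1}$ with $s-1>\frac52$, so \eqref{eq:duhamel} and \eqref{eq:strich} give $\norm D_{L^4([0,L],W^{1,\infty})}\le C\sigma^{-1/4}$. Also $\norm\tv_{W^{1,\infty}}\le C\norm\tv^{1-5/(2s)}\le C\sigma^{-1/4}$ by \eqref{eq:main2}. Interpolating with \eqref{eq:main1}, we get $\norm{U-\bar u}_{L^q([0,L],W^{1,\infty})}\le C\sigma^{-1/q}$ for $4\le q<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
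On fields with $\div_hy=0$, the operator $\cM$ differs from $\bar u\cdot\nabla_h$ by an operator bounded on $L^2$. So the linearized equation is well-posed in $L^2$ in both time directions. By the energy estimate, its propagator between two times in $[0,t]$ has norm at most $e^{A(t)}$.

We apply Proposition \ref{prop:nf} with $i=1$, $L=t$ and $M=e^{CA(t)}$. Since $\chi_1(0)=\sigma^{-1}\cX T_0$, we have $y(0)=\sigma^{-1}u^{(1)}(0)$. Hence
\[
 \norm{\tv(t)-\sigma^{-1}u^{(1)}(t)}\le\norm{r(t)}+e^{A(t)}\int_0^t\big(\norm f+\norm\tv\,\norm{\nabla_h\tv}_{L^\infty}\big)\,d\tau.
\]
The terms with $r$ and $f$ are bounded by \eqref{eq:eps1}. By \eqref{eq:main2} and \eqref{eq:main3}, the quadratic term is at most $M^C\sigma^{-1-\kappa}\sqrt{\log\sigma}$. After decreasing $\kappa$, the right side is thus at most $M^C\sigma^{-1}(1+\sigma t)^{-\kappa}$. The last claim follows from $\norm{u^{(1)}(t)}\le Ce^{A(t)}$.
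\end{proof}

\section{Effect of the Waves on the Stationary Mode}\label{sec:sharp}
We now prove the three parts of Theorem \ref{thm:sharp}.

\subsection{The Corrector Does Not Vanish}
Let $\bar u_0,T_0\in C_c^\infty(\R^3)$ with $\div_h\bar u_0=0$, and let $k\in\{1,2\}$. Choose $\psi\in C_c^\infty(\R^3)$ equal to $-x_k^3/6$ near the support of $T_0$, and put $w_0=(\nabla_h\partial_3\psi,-\Delta_h\psi)$. This field is divergence free, with $\PP_hw_{0,h}=0$, $(\curl w_0)_3=0$ and $(\curl w_0)_h^\perp=-\nabla_h\Delta\psi$. The two data $U_0=(\bar u_0\pm w_0,T_0)$ therefore have $\bar u(0)=\bar u_0$ and
\begin{equation}\label{eq:seed}
 u^{(1)}(0)=u^\sharp\pm\PP_h(T_0\vec e_k),
\end{equation}
where $u^\sharp$ does not depend on the sign.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
By Lemma \ref{lem:weight}, $U_0\mapsto u^{(1)}(0)$ is a continuous quadratic map from the divergence free data in $H^s\cap L^p$ to $L^2$. By \eqref{eq:seed} it is not identically zero, so it is nonzero on an open and dense set. For such data $u^{(1)}(t)\ne0$ for all $t$, because the linearized flow is invertible. Theorem \ref{thm:corr} gives $\sigma\norm{\tv(t)}\to\norm{u^{(1)}(t)}$ for every $t>0$.
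\end{proof}

\subsection{Slow Waves}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $u_0=\bar u_0\in C_c^\infty$ be a fixed nonzero horizontal field with $\div_h\bar u_0=0$. Let $g\ge0$ be supported in $[0,1]$ with $\int_0^1g^2\,\frac{d\rho}\rho\le1$, and set
\[
 \hat T_0(\xi)=\frac{\xi_1}{\abs{\xi_h}^2}\,g(\abs{\xi_h})\operatorname{sgn}(\xi_3)\,\mathbf 1_{\{1\le\abs{\xi_3}\le2\}},\qquad I_\sigma:=\int_{1/\sigma}^1g\,\frac{d\rho}\rho.
\]
Then $T_0$ is real, and bounded in every $H^k$ independently of $g$. By Theorem \ref{thm:main}, for large $\sigma$ the bound \eqref{eq:standing} holds with $L=1$ and a constant $M$. All constants below are independent of $g$, and $0<t\le1$.

The last component of $D_\lin$ is $\cos(\sigma t\Lambda)T_0$, so $\chi_\lin=-\sigma^{-1}\cX(1-\cos(\sigma t\Lambda))T_0$. We estimate its Fourier transform in $L^1$, using $1-\cos(\sigma t\Lambda)\le2\min\{1,\sigma\abs{\xi_h}\}$ and the Cauchy--Schwarz inequality. This gives
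\[
 \norm{\chi_\lin}_{L^\infty}\le C\sigma^{-1}(1+I_\sigma),\qquad\norm{\nabla_h\chi_\lin}_{L^\infty}\le C\sigma^{-1}.
\]
In particular $\varepsilon_0\le C\sigma^{-1}(1+I_\sigma)$ by \eqref{eq:eps0}. On the axis $x_h=0$, polar coordinates with $\rho=\abs{\xi_h}$ give, for an absolute constant $c_1>0$,
\[
 \chi_\lin(t,0,x_3)=-\frac{c_1\vec e_1}\sigma\int_0^1\int_1^2\big(1-\cos(\sigma t\Lambda)\big)\,\xi_3\cos(x_3\xi_3)\,d\xi_3\,g(\rho)\frac{d\rho}\rho.
\]
The region $\rho<1/\sigma$ contributes $O(1)$ to the double integral. For $\rho>1/\sigma$ we use $\abs{\partial_{\xi_3}\Lambda}\ge\rho/C$ and $\abs{\partial_{\xi_3}^2\Lambda}\le C\rho$. An integration by parts then bounds the part of the inner integral that contains $\cos(\sigma t\Lambda)$ by $C\ip{x_3}/(\sigma t\rho)$. Moreover $\int_{1/\sigma}^1(\sigma\rho)^{-1}g\,\frac{d\rho}\rho\le1$. With $\eta(x_3):=c_1\int_1^2\xi_3\cos(x_3\xi_3)\,d\xi_3$, these bounds and \eqref{eq:eps0} yield
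\[
 \abs{\sigma\chi_0(t,x)+I_\sigma\,\eta(x_3)\vec e_1}\le C\ip x/t.
\]

The function $\eta$ is real analytic and nonzero. So $\eta\,\partial_1\omega_{0,3}$, which is the horizontal curl of $\eta\,\omega_{0,3}\vec e_2$, does not vanish identically. Thus $c_0:=\norm{\PP_h(\eta\,\omega_{0,3}\vec e_2)}>0$. We take $i=0$ in \eqref{eq:r}. Since $\omega_{0,3}$ has compact support and $\norm{\omega_3(t)-\omega_{0,3}}\le Ct$,
\[
 \sigma\norm{r(t)}\ge c_0I_\sigma-Ct(1+I_\sigma)-C/t.
\]
On the other hand $\sigma\norm{r(0)}\le C$, so \eqref{eq:yL2} gives $\sigma\norm{y(t)}\le C+C\sqrt t\,(1+I_\sigma)$. Since $\tv=y-r$, for a small fixed $t_0>0$ we conclude that
\[
 \sigma\norm{\tv(t_0)}\ge\tfrac12c_0I_\sigma-C.
\]
The choice $g=(\log\sigma)^{-1/2}\mathbf 1_{[1/\sigma,1]}$ gives $I_\sigma=\sqrt{\log\sigma}$ and proves the first claim. For the second, let $\max\{\beta,0\}<\beta'<\frac12$ and take for $g$ a small multiple of $(1+\abs{\log\rho})^{\beta'-1}$ on $(0,1]$. Then $I_\sigma$ is comparable to $(\log\sigma)^{\beta'}$.
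\end{proof}

\subsection{An Unstable Vortex}
We use the compactly supported version of Vishik's vortex \cite{Vis}; see \cite[Proposition 2.2]{ABC} or \cite[Section 2]{CFMS}. It is a steady flow $u_*=\Omega(\abs{x_h})x_h^\perp\in C_c^\infty(\R^2)$, with vorticity $\omega_*$, for which the equation
\[
 \lambda_*\zeta+u_*\cdot\nabla_h\zeta+\nabla_h^\perp\Delta_h^{-1}\zeta\cdot\nabla_h\omega_*=0
\]
has a solution with $\operatorname{Re}\lambda_*>0$ and $0\ne\zeta\in L^2(\R^2)$, where $\zeta$ consists of a single nonzero angular Fourier mode. The equation forces $\zeta$ to have compact support, and its mean is zero. So its velocity lies in $H^1(\R^2)$.

Let $\cM_*$ be the operator $\cM$ for the flow $u_*$, acting on complex, divergence free fields in $L^2(\R^2)$. By the above, $\lambda_*$ is an eigenvalue of $-\cM_*$.

\begin{lemma}\label{lem:dich}
There are $0<\lambda_1<\lambda_2$ and a bounded projection $\Pi\ne0$, commuting with $e^{-t\cM_*}$, such that for $t\ge0$, in operator norm,
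\[
 \norm{e^{t\cM_*}\Pi}\le Ce^{-\lambda_2t},\qquad\norm{e^{-t\cM_*}(I-\Pi)}\le Ce^{\lambda_1t}.
\]
\end{lemma}

\begin{proof}
Write $\cM_*y=\PP_h(u_*^\perp\curl_hy)+\PP_h(\omega_*y^\perp)$. The evolution under the first term alone is $y\mapsto\PP_h[(\nabla_h\Phi_{-t})^\intercal\,y\circ\Phi_{-t}]$, where $\Phi_t$ is the flow of $u_*$. Its norm is at most $C(1+\abs t)$, since $\Phi_t$ rotates each circle by the angle $t\Omega$.

The curl of the second term is $y\cdot\nabla_h\omega_*$, which has zero mean and a fixed compact support. For $\norm y\le1$ that term is therefore bounded in $H^1$ and uniformly $O(\abs{x_h}^{-2})$ at infinity. So it defines a compact operator.

Compact perturbations preserve the essential growth bound, which is thus at most $0$ for $e^{-t\cM_*}$. Hence each half-plane $\{\operatorname{Re}\lambda\ge\epsilon\}$ with $\epsilon>0$ meets the spectrum of $-\cM_*$ in finitely many eigenvalues of finite multiplicity, and the group is $O(e^{\epsilon t})$ on the complementary spectral subspace \cite[Sections IV.2 and V.3]{EN}. Choose $0<\lambda_1<\lambda_2<\operatorname{Re}\lambda_*$ so that no eigenvalue has real part in $[\lambda_1,\lambda_2]$. Let $\Pi$ be the spectral projection for $\{\operatorname{Re}\lambda>\lambda_2\}$.
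\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Let $\bar u=\phi(0,0,x_3)\,u_*(x_h)$, which is a steady solution of \eqref{eq:Euler}. Let $X$ be the space of square integrable fields with $\div_hy=0$ on the slab $\Sigma=\{\abs{x_3}<1\}$. The operators in \eqref{eq:y} and in the evolution equation \eqref{eq:corr} act on each horizontal plane separately. So both equations can be restricted to $\Sigma$, where $\cM=\cM_*$, and Lemma \ref{lem:dich} holds on $X$. The seminorms
\[
 \abs y_+:=\sup_{t\ge0}e^{\lambda_2t}\norm{e^{t\cM_*}\Pi y}_X,\qquad\abs y_-:=\sup_{t\ge0}e^{-\lambda_1t}\norm{e^{-t\cM_*}(I-\Pi)y}_X
\]
satisfy $\norm y_X\le\abs y_++\abs y_-\le C\norm y_X$ and, for $t\ge0$,
\begin{equation}\label{eq:cone}
 \abs{e^{-t\cM_*}y}_+\ge e^{\lambda_2t}\abs y_+,\qquad\abs{e^{-t\cM_*}y}_-\le e^{\lambda_1t}\abs y_-.
\end{equation}

The fields $\PP_h(T_0\vec e_k)$, with real $T_0\in C_c^\infty(\Sigma)$ and $k\in\{1,2\}$, span a dense subspace of $X$. So one of them is not annihilated by $\Pi$. For one of the signs in \eqref{eq:seed} we obtain a datum $U_0\in C_c^\infty$ with limiting flow $\bar u$ and $\Pi u^{(1)}(0)\ne0$ in $X$. By \eqref{eq:cone} there is $t_1\ge1$ with
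\begin{equation}\label{eq:t1}
 \abs{u^{(1)}(t_1)}_+-\abs{u^{(1)}(t_1)}_-\ge2.
\end{equation}

Put $\lambda=\frac12(\lambda_1+\lambda_2)$, $C_*=2/\lambda$ and $L=C_*\log\sigma$. Suppose that the claim fails for some large $\sigma$. Then the solution exists on $[0,L]$, with $\norm U_{H^s}\le\sigma^\delta$ and $\norm{\nabla_h\tv}_{L^\infty}\le\delta$. We apply Proposition \ref{prop:nf} with $i=1$ and $M=\sigma^\delta$. If $\delta$ is small, then \eqref{eq:eps1} gives
\[
 \norm{r(t)}+\norm{f(t)}\le\sigma^{-1-\kappa/2}\qquad\text{for }1\le t\le L.
\]
Let $Y(t):=\abs{y(t)}_+-\abs{y(t)}_-$. By Theorem \ref{thm:corr} and \eqref{eq:t1}, $Y(t_1)\ge\sigma^{-1}$ for large $\sigma$. We also have $\norm{\tv\cdot\nabla_h\tv}_{L^2(\Sigma)}\le\delta(\norm y_X+\norm r)$. By Duhamel's formula for \eqref{eq:y} and by \eqref{eq:cone}, the lower right Dini derivative of the continuous function $Y$ on $[t_1,L)$ is at least
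\[
 \lambda_2\abs y_+-\lambda_1\abs y_--C\delta(\abs y_++\abs y_-)-C\sigma^{-1-\kappa/2}\ge\lambda Y-C\sigma^{-1-\kappa/2},
\]
provided $C\delta\le\frac12(\lambda_2-\lambda_1)$. For large $\sigma$ it follows that
\[
 Y(L)\ge\frac1{2\sigma}e^{\lambda(L-t_1)}=\tfrac12e^{-\lambda t_1}\sigma.
\]
But $Y\le C(\norm\tv+\norm r)\le C$ by conservation of energy. This is a contradiction for large $\sigma$.
\end{proof}

\end{document}
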